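\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{consequence}{Consequence}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}\,}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\lG}{\underline{\Gamma}}
\newcommand{\uG}{\overline{\Gamma}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Causality in extremes of time series without regular variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
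\maketitle

\begin{abstract}
Take two coordinates of a stable autoregression whose other coordinates may be
hidden. For non-negative models with regularly varying noise, the causal tail
coefficient for time series is known to equal one precisely in the causal
direction. We determine when this holds for other noise. If the noise variables
share a law with some finite positive moment, the answer depends only on the
power and exponential moments of that law and on one ratio $G$ of impulse
responses. According to the law, the method works for all $G$, for $G\le1$, for
$G<1$, or never. No regularity of the tail is assumed. For unequal laws, we give a
necessary and sufficient condition under which the method works in every
non-negative model, and we extend its sufficiency to nonlinear models. For
coefficients of both signs, we replace the extremal causal condition by an exact
algebraic criterion and find the optimal extremal delay $2q-1$.
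\end{abstract}

\noindent\textbf{Keywords:} Granger causality, causal tail coefficient, hidden
confounder, light tails, heavy tails, nonlinear time series

\section{Introduction}

The influence of one time series on another often matters most during rare events,
such as floods or market crashes. Granger causality (Granger, 1969) describes
influence through prediction, and it is usually assessed from the bulk of the data.
One can instead ask what a series does just after the other one has been extreme.
The causal tail coefficient for time series of Bodik et al.\ (2024) summarizes
this by a number between zero and one.

Their main result (Theorems 1 and 2) concerns bivariate autoregressions with
non-negative effects and iid regularly varying noise. In such models the
coefficient equals one if and only if there is Granger causality. They ask whether
the method survives for light tails, and they state a claim about unequal tails
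without a rigorous proof.

Our aim is to find the range of validity of this result. Section~\ref{s:main}
classifies the non-negative linear models with a common noise law
(Theorem~\ref{t:common}). It shows that one finite and one infinite moment can
replace regular variation, and that lighter tails have a sharp threshold.
Section~\ref{s:ext} treats unequal laws (Theorems~\ref{t:unequal}
and~\ref{t:absorb}), nonlinear models (Theorem~\ref{t:nonlinear}) and negative
coefficients (Theorem~\ref{t:signed}). Section~\ref{s:concl} lists what is left
open. Appendix~\ref{a:aux} contains auxiliary results and Appendix~\ref{a:proofs}
the proofs.

\subsection{Existing work on the causal tail coefficient}

Gnecco et al.\ (2021) introduced the coefficient for linear structural causal
models with comparable regularly varying tails, and Pasche et al.\ (2023) adjusted
it for observed confounders. In the same static setting, Leimenstoll and Schienle
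(2026) allow regularly varying noise with different indices, Routh and Bai (2026)
treat homogeneous heavy-tailed models, and B\"ucher and Krali (2026) develop
inference. For time series, Bodik and Pasche (2024) condition on the past of the
effect and of the other variables. Their modified coefficient applies to light
tails when all confounders are observed, while their treatment of hidden
confounders rests on regular variation. We keep the original coefficient and
allow hidden coordinates.

Our main tool comes from the study of lower limits of convolution tails. Rudin
(1973), Foss and Korshunov (2007) and Denisov et al.\ (2008) obtain such limits by
integrating against well-chosen, typically submultiplicative, weights. We adapt
this idea to infinite weighted sums, and we also keep track of which summand is
large. The role of the largest coefficient of a moving average with smooth,
non-power tails is known from Rootz\'en (1986) and Davis and Resnick (1988).

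\subsection{Motivating example and the main idea}\label{s:example}

Let $\delta>0$, let the noise be iid, and put
\begin{equation}\label{e:example}
X_t=\tfrac12X_{t-1}+\eps^X_t,\qquad Y_t=\tfrac12Y_{t-1}+\delta X_{t-1}+\eps^Y_t .
\end{equation}
Here $\bY$ does not cause $\bX$. To see this in the extremes, we need a
non-vanishing share of the large values of $Y_0$ to leave $\bX$ at an ordinary
level. These values come from $\eps^Y$. A unit shock to $\eps^Y$ moves $\bY$ by at
most $1$, and a unit shock to $\eps^X$ moves it by at most
$\max_i\delta i2^{1-i}=\delta$. For Pareto noise, the size of $\delta$ only changes
the shares of the two sources. For lognormal noise, the source with the larger
response produces almost all the extremes, so the method breaks down when $\delta$
passes $1$.

For a general law, the tail of $Y_0$ has no usable asymptotic formula. We
therefore average over thresholds, with weights that move to infinity and make two
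simultaneous large shocks negligible.

\subsection{Preliminaries and notation}

Let $F_X$ be the marginal distribution function of $\bX$. For an extremal delay
$p\ge0$, put
\[
\Gamma_{\bY\to\bX}(p;u)=\E\big[\max\{F_X(X_0),\dots,F_X(X_p)\}\mid Y_0>u\big].
\]
The causal tail coefficient $\Gamma_{\bY\to\bX}(p)$ is the limit as $u\to\infty$.
For continuous margins this is the definition of Bodik et al.\ (2024). The limit
may fail to exist, so we write $\lG_{\bY\to\bX}(p)$ and $\uG_{\bY\to\bX}(p)$ for
the lower and upper limits. The statement $\Gamma=1$ means that the limit exists
and equals one. Its negation is $\lG<1$. The statement $\uG=1$ means that no limit
smaller than one exists.

We call a tail function $T>0$ \emph{power-like} if, for some $\lambda>1$,
\[
0<\liminf_{u\to\infty}\frac{T(\lambda u)}{T(u)}\le
\limsup_{u\to\infty}\frac{T(\lambda u)}{T(u)}<1 .
\]
By iteration and monotonicity, there are then $C,b,m>0$ such that
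\begin{equation}\label{e:potter}
C^{-1}\lambda^{-m}\le T(\lambda u)/T(u)\le C\lambda^{-b}\qquad(\lambda,u\ge1).
\end{equation}
This is $O$-regular variation with finite non-zero Matuszewska indices (Bingham et
al., 1987, Chapter 2). It includes regular variation of any index $\theta>0$.
The letters $c,C$ denote positive constants that may change from line to line.

\section{The causal tail coefficient for general noise}\label{s:main}

\subsection{Models}

Throughout, $\bX$ and $\bY$ are two coordinates of a $d$-dimensional process
$(W_t)$, and the remaining coordinates are hidden. The noise variables $\eps^j_t$
are independent. The law of $\eps^j_t$ depends only on the coordinate $j$, is
unbounded above, and satisfies $\E\log^+|\eps^j_t|<\infty$.

\begin{definition}
The process follows a \emph{stable VAR$(q)$ model} if it is the stationary
solution of $W_t=\sum_{i=1}^qA_iW_{t-i}+\eps_t$, where
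$\det(I-\sum_iA_iz^i)\ne0$ for $|z|\le1$. An entry $(A_i)_{jl}\neq0$ is an edge
from $l$ to $j$ with lag $i$. We call $\bY$ an \emph{ancestor} of $\bX$ if a
directed path leads from $\bY$ to $\bX$. The lag of a path is the sum of the lags
of its edges.
\end{definition}

If $d=2$, then $\bY$ is an ancestor of $\bX$ exactly when it Granger causes $\bX$,
and there is then a path of lag at most $q$.

We have $W_t=\sum_{i\ge0}\Psi_i\eps_{t-i}$, where the matrices $\Psi_i$ decay
geometrically. Index the noise variables, or \emph{shocks}, by $k=(j,t)$ and write
\[
Y_0=\sum_kw_k\eps_k,\qquad X_h=\sum_kv_{h,k}\eps_k .
\]
Fix $p$. A shock with $w_k\neq0$ is \emph{visible} if $v_{h,k}\ne0$ for some
$0\le h\le p$, and \emph{invisible} otherwise. Let $\cV$ and $\cU$ be the sets of
visible and invisible shocks. If both are non-empty, the \emph{gain} is
\[
G=\max_{k\in\cV}|w_k|\Big/\max_{k\in\cU}|w_k| .
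\]
We treat two settings together.
\begin{itemize}
\item[(P)] All $A_i$ are entrywise non-negative. Here $\Gamma$ stands for
$\Gamma_{\bY\to\bX}(p)$ and $\xi_k=w_k\eps_k^+$.
\item[(R)] The $A_i$ are real. Here $\Gamma$ stands for
$\Gamma_{|\bY|\to|\bX|}(p)$ and $\xi_k=|w_k\eps_k|$.
\end{itemize}

\subsection{Causal direction}

Two cases need no tail assumption. If $\cV=\emptyset$, then $Y_0$ is independent
of $(X_0,\dots,X_p)$, and $\Gamma<1$. The other case is essentially Theorem 1 of
Bodik et al.\ (2024).

\begin{proposition}\label{p:causal}
In setting (P), $\cU=\emptyset$ if and only if a path of lag at most $p$ leads
from $\bY$ to $\bX$. In that case $\Gamma=1$.
\end{proposition}

Our first theorem covers the remaining case.

\begin{theorem}\label{t:common}
Let all noise variables have the law of $\eps$. Put $\zeta=\eps^+$ in setting (P)
and $\zeta=|\eps|$ in setting (R), and assume $\E\zeta^a<\infty$ for some $a>0$.
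Let $\cU$ and $\cV$ be non-empty, and put
$\gamma_0=\sup\{s\ge0:\E e^{s\zeta}<\infty\}$. Exactly one row of the following
table applies.
\begin{center}
\begin{tabular}{lll}
\toprule
Type & Noise & Condition\\
\midrule
(T1) & $\E\zeta^m=\infty$ for some $m>0$ & $G$ arbitrary\\
(T2) & all moments finite, $\gamma_0<\infty$, $\E e^{\gamma_0\zeta}<\infty$ & $G\le1$\\
(T3) & $\gamma_0<\infty$, $\E e^{\gamma_0\zeta}=\infty$ & $G<1$\\
(T4) & $\gamma_0=\infty$ & never satisfied\\
\bottomrule
\end{tabular}
\end{center}
\begin{itemize}
\item[(a)] If the condition holds, then $\lG<1$.
\item[(b)] If the condition fails, then $\uG=1$. In setting (R), this is asserted
for type (T2) only.
\end{itemize}
In particular, in setting (P) the condition is necessary and sufficient for
$\Gamma<1$ whenever $\Gamma$ exists.
\end{theorem}

The proof is in Appendix~\ref{a:proofs}. Type (T2) contains every law with all
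moments finite and no exponential moment, for example the lognormal laws and the
Weibull laws with shape below one. Exponential and gamma laws are of type (T3).
Gaussian laws are of type (T4).

Proposition~\ref{p:causal} and Theorem~\ref{t:common} give the following at once.

\begin{consequence}\label{c:iff}
In setting (P), let the noise be iid with
$\E(\eps^+)^a<\infty=\E(\eps^+)^m$ for some $a,m>0$. Then
$\Gamma_{\bY\to\bX}(p)=1$ if and only if a path of lag at most $p$ leads from
$\bY$ to $\bX$. If $d=2$ and $p\ge q$, this happens if and only if $\bY$ causes
$\bX$.
\end{consequence}

The gain is easy to read off in a bivariate model of setting (P). Suppose that
$\bX$ causes $\bY$ but not conversely, that $\bX$ is not iid, and that $p\ge q$.
The visible shocks are then those of $\eps^X$. The response of $\bY$ to $\eps^Y$
starts at $1$ and never exceeds $1$, because the autoregressive coefficients of
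$\bY$ sum to less than one. So $G$ is the largest impulse response of $\bY$ to
$\eps^X$.

\begin{example}
In model \eqref{e:example} we have $G=\delta$. Thus the method works for every
$\delta$ with Pareto noise, for $\delta\le1$ with lognormal noise, for $\delta<1$
with exponential noise, and for no $\delta$ with Gaussian noise.

For lognormal noise we can also compute the limit. Let $Z_i\ge0$ be iid,
subexponential and in the Gumbel domain of attraction. Let $c_i\ge0$ decay
geometrically, with maximum $1$ attained $N$ times. Davis and Resnick (1988) prove
that $\pr(\sum c_iZ_i>u)\sim N\,\pr(Z_1>u)$. Consider the disjoint events
$\{\xi_k>u+K,\ \sum_{l\ne k}\xi_l\le K\}$ for the $N$ shocks with the largest
$w_k$. They exhaust $\{Y_0>u\}$ as $u\to\infty$ and then $K\to\infty$. Hence
\[
\Gamma=1-\pi\,\big(1-\E\max_{0\le h\le p}F_X(X_h)\big),
\]
where $\pi$ is the fraction of these $N$ shocks that are invisible. This fraction
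is $1$, $1/3$ or $0$ according as $\delta<1$, $\delta=1$ or $\delta>1$.
\end{example}

\section{Properties and extensions}\label{s:ext}

\subsection{Common cause and unequal tails}

Now let each coordinate, hidden or not, have its own noise law. Put
\[
T_\cU(u)=\sup_{k\in\cU}\pr(\xi_k>u),\qquad
T_\cV(u)=\sup_{k\in\cV}\pr(\xi_k>u),\qquad
\gamma=\sup\{s\ge0:\E e^{s\xi_k}<\infty\text{ for all }k\},
\]
with $T_\cU=0$ if $\cU=\emptyset$. We use the condition
\begin{equation}\tag{E}
\gamma<\infty\quad\text{and}\quad\E e^{\gamma\xi_k}<\infty\text{ for all }k\in\cV .
\end{equation}
It holds automatically if some $\xi_k$ has no exponential moment.

\begin{theorem}\label{t:unequal}
In setting (P) or (R), let $\cV\neq\emptyset$, and let $\E\xi_k^a<\infty$ for some
$a>0$ and all $k$.
\begin{itemize}
\item[(a)] If (E) holds and $T_\cV=O(T_\cU)$, then $\lG<1$.
\item[(b)] If (E) holds and $T_\cU=o(T_\cV)$, then $\uG=1$.
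\item[(c)] In setting (P), if (E) fails, then $\uG=1$.
\item[(d)] If $\max(T_\cU,T_\cV)$ is power-like, then $\uG<1$ in case (a) and
$\Gamma=1$ in case (b).
\end{itemize}
\end{theorem}

Part (c) does not extend to setting (R). Indeed, take Gaussian noise and hidden iid
standard normal series $Z,Z'$. Then $X_t=Z_{t-1}+Z'_{t-1}+\eps^X_t$ and
$Y_t=Z_{t-1}-Z'_{t-1}+\eps^Y_t$ are independent, although $\cV\ne\emptyset$.

In practice the coefficients are unknown. We therefore ask which noise laws give
$\uG<1$ in \emph{every} model without a causal path. The answer involves one
integral condition, and it needs no moment beyond the logarithmic one.

\begin{definition}
A random variable $\zeta$, unbounded above, \emph{absorbs} a random variable
$\omega\ge0$ if
\[
\sup_{u\in\R}\ \frac1{\pr(\zeta>u)}\int_1^\infty
\pr(\zeta>u-\lambda x)\,\pr(\omega>x)\,\frac{\mathrm dx}x<\infty
\qquad\text{for every }\lambda>0 .
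\]
\end{definition}

\begin{theorem}\label{t:absorb}
Fix $d\ge2$ and the $d$ noise laws. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\uG_{\bY\to\bX}(p)<1$ for all $p$, in every stable non-negative VAR
model in which $\bY$ is not an ancestor of $\bX$.
\item[(ii)] $\eps^Y$ absorbs $(\eps^j)^+$ for every coordinate $j$ other than $\bY$.
\end{itemize}
For a given model, it suffices to assume (ii) for $\bX$ and its ancestors.
\end{theorem}

For example, let $\pr(\zeta>u)=\exp(-u^\tau)$ with $0<\tau\le1$. Then
$\pr(\zeta>u-y)\le e^{y^\tau}\pr(\zeta>u)$ for $y\ge0$. So $\zeta$ absorbs every
Weibull variable of larger shape and the modulus of every Gaussian variable.

\begin{consequence}\label{c:power}
A variable $\zeta$ with a power-like tail absorbs $\omega$ if and only if
$\pr(\omega>u)=O(\pr(\zeta>u))$. For $d=2$, statement (i) holds both for
$\bY\to\bX$ and for $\bX\to\bY$ if and only if the right tails of $\eps^X$ and
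$\eps^Y$ are power-like and of the same order.
\end{consequence}

The first part gives $\uG<1$ in the setting of Claim 1 of Bodik et al.\ (2024).
The second part identifies the largest class of noise laws for which their
Theorem 2 holds in all non-negative VAR models, read with upper limits. It also
explains the lower limit in Theorem~\ref{t:common}. If a common law is of type
(T1) but not power-like, then some model has $\lG<1=\uG$.

\subsection{Nonlinear models}

\begin{definition}
The process follows a \emph{nonlinear autoregression} if it is stationary,
\[
W_t=f(W_{t-1},\dots,W_{t-q})+\eps_t
\]
for a measurable $f$, and $(\eps_s)_{s\ge t}$ is independent of $(W_s)_{s<t}$. We
say that $\bY$ is not an ancestor of $\bX$ if some set $I$ of coordinates contains
$\bX$ but not $\bY$, and the components $f_j$, $j\in I$, depend only on
coordinates in $I$.
\end{definition}

We consider two entrywise bounds, in which $K$ is a constant vector and
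$C_1,\dots,C_q$ are the matrices of a stable non-negative VAR model:
\[
\text{(G)}\quad|f(x_1,\dots,x_q)|\le K+\sum_iC_i|x_i|,\qquad\qquad
\text{(L)}\quad|f(x)-f(x')|\le\sum_iC_i|x_i-x_i'| .
\]

\begin{theorem}\label{t:nonlinear}
In a nonlinear autoregression, suppose that $\bY$ is not an ancestor of $\bX$, and
let $p\ge0$.
\begin{itemize}
\item[(a)] Assume (G), and $\pr(|\eps^j|>u)=O(\pr(\eps^Y>u))$ for all $j$. If
$(\eps^Y)^+$ has a finite and an infinite moment of positive order, then
$\lG_{\bY\to\bX}(p)<1$. If its tail is power-like, then $\uG_{\bY\to\bX}(p)<1$.
\item[(b)] Assume (L), and that $\eps^Y$ absorbs $|\eps^j|$ for all $j\in I$. Then
$\uG_{\bY\to\bX}(p)<1$.
\end{itemize}
\end{theorem}

The heavy-tailed NAAR models of Bodik et al.\ (2024) in which $\bY$ does not cause
$\bX$ satisfy (G) on their state space, with triangular matrices. Their Theorem 1
does not use regular variation. So their equivalence between causality and
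$\Gamma=1$ holds in these models for all non-negative iid noise with one finite
and one infinite moment.

\subsection{Real-valued coefficients and the extremal delay}

With negative coefficients, cancellation can hide a true cause. Bodik et al.\
(2024, Theorem 3) exclude this by their extremal causal condition, which restricts
infinitely many impulse responses. Consider the stable bivariate model
\[
X_t=\sum_{i=1}^q\alpha_iX_{t-i}+\eps^X_t,\qquad
Y_t=\sum_{i=1}^q\beta_iY_{t-i}+\sum_{i=1}^q\delta_iX_{t-i}+\eps^Y_t,
\]
and put $\alpha(z)=1-\sum\alpha_iz^i$, $\beta(z)=1-\sum\beta_iz^i$ and
$\delta(z)=\sum\delta_iz^i$.

\begin{theorem}\label{t:signed}
Suppose that $\bX$ causes $\bY$, that is, $\delta\not\equiv0$. Let $p\ge2q-1$.
\begin{itemize}
\item[(a)] If $\alpha$ and $\delta$ have no common complex zero, then
$\Gamma_{|\bX|\to|\bY|}(p)=1$ for all noise laws.
\item[(b)] Let $|\eps^X|$ have a power-like tail. If $\alpha$ is non-constant and
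$\alpha\beta$ divides $\delta$, then $\uG_{|\bX|\to|\bY|}(p)<1$. Otherwise
$\Gamma_{|\bX|\to|\bY|}(p)=1$.
\item[(c)] For every $q$, both (a) and (b) become false if $2q-1$ is replaced by
$2q-2$.
\end{itemize}
\end{theorem}

Example 2 of Bodik et al.\ (2024) has $\alpha\beta=1-z/2$ and $\delta=z(1-z/2)$.
By (b), under power-like noise every failure is of this kind. The opposite
direction, $|\bY|\to|\bX|$, is covered by Theorems~\ref{t:common}
and~\ref{t:unequal}.

\section{Conclusion}\label{s:concl}

The causal tail coefficient does not depend on regular variation. With iid noise
in non-negative models, it identifies causal paths as soon as the noise has one
finite and one infinite moment. For lighter tails its success is decided by the
gain, with threshold one.

Three questions remain open. With coefficients of both signs, we have not decided
whether $\uG=1$ for noise of type (T3) and $G\ge1$. For a single model with
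unequal laws, Theorem~\ref{t:unequal} does not cover ratios $T_\cV/T_\cU$ that are
unbounded but do not tend to infinity. Finally, all our results concern the
population coefficient, and we have not studied its estimation under these weaker
assumptions.

\appendix
\section{Auxiliary propositions}\label{a:aux}

In setting (P) and in nonlinear models, put $Y^*=Y_0^+$ and
$B_M=\{\max_{0\le h\le p}X_h\le M\}$. In setting (R), put $Y^*=|Y_0|$ and
$B_M=\{\max_{0\le h\le p}|X_h|\le M\}$. Let $F$ be the distribution function of
$X_0$ or $|X_0|$, respectively. Then $F<1$ everywhere, and for $u\ge0$,
\[
(1-F(M))\,\pr(B_M\mid Y^*>u)\le1-\Gamma(p;u)\le\pr(B_M\mid Y^*>u)+1-F(M).
\]
Therefore
\begin{equation}\label{e:obs}
\begin{aligned}
\lG<1&\iff\limsup_{u\to\infty}\pr(B_M\mid Y^*>u)>0\text{ for some }M,\\
\uG<1&\iff\liminf_{u\to\infty}\pr(B_M\mid Y^*>u)>0\text{ for some }M.
\end{aligned}
\end{equation}

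In linear models, $k$ ranges over $\cU\cup\cV$ from now on, and
$S=\sum_k\xi_k\ge Y^*$. Choose $K_0,M_0$ with
$\pr(\sum_k|w_k\eps_k|\le K_0,\,B_{M_0})\ge\frac12$. The event $B_{M_0}$ does not
involve invisible shocks. So, by independence, for $u\ge0$,
\begin{equation}\label{e:lower}
\begin{aligned}
\pr(Y^*>u)&\ge\tfrac12\pr(\xi_k>u+K_0)&&\text{for all }k,\\
\pr(B_{M_0},\,Y^*>u)&\ge\tfrac12\pr(\xi_k>u+K_0)&&\text{for }k\in\cU .
\end{aligned}
\end{equation}

Group the shocks by coordinate and by visibility. In each of these finitely many
groups, choose a \emph{leader} with the largest $|w_k|$. If $k^*$ is the leader of
the group of $k$, then $\xi_k$ has the law of $r_k\xi_{k^*}$ with $0<r_k\le1$.
Geometric decay gives $\sum_kr_k^b<\infty$ for every $b>0$. By convexity,
$\E e^{s\xi_k}-1\le r_k(\E e^{s\xi_{k^*}}-1)$. Hence $\E e^{sS}<\infty$ whenever
all $\E e^{s\xi_k}$ are finite, and the same holds for the sum over $\cV$.

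A \emph{test sequence} is a sequence of continuous non-decreasing functions
$\chi_n$ on $[0,\infty)$ with $\chi_n(0)=0$ and $\chi_n(x)\to0$ for every $x$. For
$Z\ge0$ and an event $B$, we have
$\E[\chi_n(Z);B]=\int_0^\infty\pr(B,Z>u)\dd\chi_n(u)$. Bounded intervals
contribute $o(1)$ to this integral. Thus
\begin{equation}\label{e:compare}
0\le f\le1,\ g\ge0,\ f(u)\le Cg(u)\text{ for large }u
\quad\Longrightarrow\quad\int f\dd\chi_n\le C\int g\dd\chi_n+o(1).
\end{equation}
Together with \eqref{e:obs}, this proves the next lemma.

\begin{lemma}\label{l:test}
(a) If $\uG<1$, there are $M$ and $c_0>0$ such that every test sequence satisfies
$c_0\,\E\chi_n(Y^*)\le\E[\chi_n(Y^*);B_M]+o(1)$.

(b) If $\Gamma=1$ and $\E\chi_n(Y^*)$ is bounded, then
$\E[\chi_n(Y^*);B_M]\to0$ for every $M$.
\end{lemma}

The central step is to construct a test sequence that sees only one large shock.

\begin{proposition}\label{p:weights}
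Let $\gamma<\infty$ and $a>0$, and let $\E e^{\gamma\xi_k}$ and $\E\xi_k^a$ be
finite for all $k$. Put $b=\min(a,1)$, $R=\sum_kr_k^b$, $H=\E e^{\gamma S}$ and
$c_1=e^{-\gamma K_0}/2$. For every $\eta\in(0,1]$ there is a test sequence such
that the numbers $m_{n,k}=\E\chi_n(\xi_k)$ have the following properties.
\begin{itemize}
\item[(i)] $\sum_km_{n,k}=\eta$ and $m_{n,k}\le r_k^b\,m_{n,k^*}$. In particular,
for each $n$ some leader has $m_{n,k}\ge\eta/R$.
\item[(ii)] $\E\chi_n(r\xi_k)\le r^am_{n,k}+o(1)$ for fixed $k$ and $r\in(0,1)$.
\item[(iii)] $c_1\eta/R-o(1)\le\E\chi_n(Y^*)\le2H$.
\item[(iv)] $\E[\chi_n(Y^*);B_{M_0}]\ge c_1m_{n,k}-o(1)$ for fixed $k\in\cU$.
\item[(v)] $\E[\chi_n(Y^*);B_M]\le H\big(\sum_{k\in\cU}m_{n,k}+\eta^2\big)+o(1)$
for every $M$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Construction.} Let $a'=a$ if $\gamma=0$. If $\gamma>0$, let $a'=0$ and
consider only $n\ge a/\gamma$. For $s>0$, define
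\[
\varphi_n(x)=\big(e^{s\min(x,n)}-1\big)\max(1,x/n)^{a'},\qquad
\chi_n(x)=e^{\gamma x}\varphi_n(x).
\]
Direct differentiation gives
\begin{equation}\label{e:elast}
\frac{x\chi_n'(x)}{\chi_n(x)}\ge\max\{1,(\gamma+s)x\}\quad(0<x<n),\qquad
\frac{x\chi_n'(x)}{\chi_n(x)}\ge a\quad(x>n).
\end{equation}
Hence $\chi_n(rx)\le r^b\chi_n(x)$ for $r\le1$. So $\sum_k\E\chi_n(\xi_k)$ is
finite. As a function of $s$, it increases continuously from $0$ to $\infty$.
Choose $s=s_n$ so that it equals $\eta$. This gives (i).

We have $s_n\to0$. Otherwise $s_n\ge s>0$ along a subsequence, and monotone
convergence gives $\E e^{(\gamma+s)\xi_k}<\infty$ for all $k$. This contradicts the
definition of $\gamma$. Thus $\varphi_n\to0$ pointwise, and $(\chi_n)$ is a test
sequence.

If $\gamma=0$, we also have $ns_n\to\infty$. Otherwise
$\chi_n(x)\le C((x/n)^b+(x/n)^a)$ along a subsequence, and then
$\sum_km_{n,k}\to0$. So in this case we may assume $ns_n\ge a$.

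The function $h=\log(1+\varphi_n)$ equals $s_nx$ on $[0,n]$. For $x>n$ it
satisfies $xh'(x)\le a'\le ns_n\le h(x)$. Hence $h(x)/x$ is non-increasing, $h$ is
subadditive, and
\begin{equation}\label{e:submult}
1+\varphi_n(x+y)\le(1+\varphi_n(x))(1+\varphi_n(y)).
\end{equation}

\emph{Proof of (ii).} Put $x_n=a/(\gamma+s_n)\le n$. By \eqref{e:elast},
$\chi_n(rx)\le r^a\chi_n(x)$ when $rx\ge x_n$. When $rx<x_n$, we have
$\chi_n(rx)\le e^a$. Therefore
$\chi_n(rx)\le r^a\chi_n(x)+\min\{\chi_n(rx),e^a\}$, and bounded convergence gives
(ii).

\emph{Lower bounds.} By \eqref{e:submult},
\[
\chi_n(x)\le e^{\gamma K_0}(1+\varphi_n(K_0))\,\chi_n((x-K_0)^+)
+e^{\gamma K_0}\varphi_n(K_0)\,e^{\gamma x}.
\]
Hence
\[
\int\pr(\xi_k>u+K_0)\dd\chi_n(u)=\E\chi_n((\xi_k-K_0)^+)\ge
e^{-\gamma K_0}m_{n,k}-o(1).
\]
Integrating \eqref{e:lower} gives (iv). With (i), it also gives the lower bound in
(iii).

\emph{Upper bounds.} By \eqref{e:submult} and continuity,
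\[
\chi_n(Y^*)\le\chi_n(S)\le\sum_Je^{\gamma S}\prod_{k\in J}\varphi_n(\xi_k),
\]
where $J$ runs over the non-empty finite sets of shocks. By independence, the term
for $J$ has expectation at most $H\prod_{k\in J}m_{n,k}$. The sets with $|J|\ge2$
therefore contribute at most $H(e^\eta-1-\eta)\le H\eta^2$. This proves the upper
bound in (iii).

For (v), it remains to show that the visible singletons contribute $o(1)$ on
$B_M$. For $k\in\cV$,
\[
\E[e^{\gamma S}\varphi_n(\xi_k);B_M]=\E[\chi_n(\xi_k)g_k(\eps_k)],\qquad
g_k(x)=\E[e^{\gamma(S-\xi_k)}\mathbf 1_{B_M}\mid\eps_k=x]\le H .
\]
Because $k$ is visible, $B_M$ fails once $\xi_k$ is large enough, the other shocks
being fixed. By dominated convergence, $g_k(\eps_k)\le\kappa(L)$ on $\{\xi_k>L\}$,
where $\kappa(L)\to0$ as $L\to\infty$. The expectation above is thus at most
$H\chi_n(L)+\kappa(L)$ for every $L$, so it tends to zero. It is also at most
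$Hr_k^b$. Hence its sum over $k\in\cV$ tends to zero.
\end{proof}

\begin{lemma}\label{l:moment}
Let $\zeta\ge0$ satisfy $\E\zeta^a<\infty=\E\zeta^m$ with $0<a<m$. Let
$\zeta_k\ge0$ be random variables, possibly dependent, with
$\pr(\zeta_k>x)\le C\pr(\zeta>x)$ for all $k$ and $x\ge0$. Let $c_k>0$ satisfy
$\sum_kc_k^b<\infty$ for every $b>0$. Then, for every $K\ge0$,
\[
\liminf_{u\to\infty}\frac{\pr(K+\sum_kc_k\zeta_k>u)}{\pr(\zeta>u)}<\infty .
\]
If the tail of $\zeta$ is power-like, the upper limit is finite too.
\end{lemma}

\begin{proof}
Put $\sigma=\sum_k\sqrt{c_k}$, so that
$\sum_kc_k\zeta_k\le\sigma\sup_k\sqrt{c_k}\,\zeta_k$. In the power-like case, the
claim follows from a union bound and \eqref{e:potter}.

In general, let $\chi_n(x)=\min(x^m,n^{m-a}x^a)/z_n$, with $z_n$ chosen so that
$\E\chi_n(\zeta)=1$. Then $z_n\to\infty$, so $(\chi_n)$ is a test sequence. Also
$\chi_n(\lambda x)\le(\lambda^a+\lambda^m)\chi_n(x)$ for all $\lambda>0$. Therefore
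\[
\E\chi_n\Big(K+\sum_kc_k\zeta_k\Big)\le\chi_n(2K)
+\sum_k\E\chi_n(2\sigma\sqrt{c_k}\,\zeta_k)=O(1).
\]
If the ratio in the lemma tended to infinity, \eqref{e:compare} would give
$\E\chi_n(\zeta)\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{l:absorb}
Let $\zeta$ absorb an unbounded variable $\omega$. Let $\omega_0,\omega_1,\dots$ be
iid copies of $\omega$, independent of $\zeta$, and put
$D=K+C_0\sum_{i\ge0}\rho^i\omega_i$ with $K\ge0$, $C_0>0$ and $0<\rho<1$. Then
$\pr(\zeta+D>u)\le C\pr(\zeta>u)$ for all $u\in\R$.
\end{lemma}

\begin{proof}
Restricting the integral in the definition to $[1,2]$ gives
$\pr(\zeta>u-\lambda)\le C_\lambda\pr(\zeta>u)$ for all $u$. So additive constants
in $D$ do not matter.

Put $r=\rho^{-1/2}$ and $\omega_i'=r^{-i}\omega_i$. Then
$\rho^i\omega_i\le r^{1-i}+\omega_i'\mathbf 1(\omega_i'>r)$. It is thus enough to
treat $D=C_0N$, where $N=\sum_i\omega_i'\mathbf 1(\omega_i'>r)$.

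Let $\mu$ be the sum of the laws of the $\omega_i'$, restricted to $(r,\infty)$.
For $l\ge1$ we have $\mu((r^l,r^{l+1}])=\pr(\omega>r^l)$. Hence
\begin{align*}
\int\pr(\zeta>u-C_0x)\,\mu(\mathrm dx)
&\le\sum_{l\ge1}\pr(\zeta>u-C_0r^{l+1})\,\pr(\omega>r^l)\\
&\le\frac1{\log r}\int_1^\infty\pr(\zeta>u-C_0r^2x)\,\pr(\omega>x)\frac{\mathrm dx}x
\le C_1\pr(\zeta>u)
\end{align*}
for all $u$. In particular $\mu$ is finite, so almost surely only finitely many
terms of $N$ are non-zero. Summing over the possible sets of non-zero terms shows
that the law of $N$ is bounded by the measure $\sum_{n\ge0}\mu^{*n}/n!$. Iterating
the last display gives $\pr(\zeta+C_0N>u)\le e^{C_1}\pr(\zeta>u)$.
\end{proof}

\section{Proofs}\label{a:proofs}

\begin{proof}[Proof of Proposition~\ref{p:causal}]
The shock $\eps_0^Y$ has $w_k=1$. It is visible exactly when $c=(\Psi_h)_{XY}>0$
for some $h\le p$, that is, when a path as in the statement exists. Assume this.
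The entries of $\Psi_i$ are sums of non-negative path weights, so
$\Psi_{h+i}\ge\Psi_h\Psi_i$ entrywise. Hence $v_{h,k}\ge cw_k$ for all $k$, and
$\cU=\emptyset$.

Both $Y_0$ and $X_h-cY_0$ are non-decreasing functions of the independent shocks.
Such functions are associated (Esary et al., 1967). Therefore
$\pr(B_M\mid Y_0>u)\le\pr(X_h-cY_0\le M-cu)\to0$, and \eqref{e:obs} gives
$\Gamma=1$.
\end{proof}

We prove Theorem~\ref{t:unequal} next, because Theorem~\ref{t:common} uses it.

\begin{proof}[Proof of Theorem~\ref{t:unequal}]
(a) First suppose that $\E e^{\gamma\xi_k}<\infty$ for all $k$. Apply
Proposition~\ref{p:weights} with $\eta=1$. Let $\mu_n$ be the sum of $m_{n,l}$ over
the invisible leaders. By $T_\cV=O(T_\cU)$ and \eqref{e:compare}, every visible
leader satisfies $m_{n,k}\le C\mu_n+o(1)$. So (i) gives $\liminf\mu_n>0$. By (iv),
$\E[\chi_n(Y^*);B_{M_0}]$ does not tend to zero. Now (iii) and
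Lemma~\ref{l:test}(b) show that $\lG<1$.

Next suppose that $\E e^{\gamma\xi_k}=\infty$ for some $k$. Then $\gamma>0$, and
$k\in\cU$ by (E). Write $Y_0=U+V$, where $U$ and $V$ are the sums over $\cU$ and
$\cV$. Put $U^*=U^+$ in setting (P) and $U^*=|U|$ in setting (R). Then
\[
U^*-|V|\le Y^*\le U^*+S_\cV,\qquad S_\cV=\sum_{l\in\cV}\xi_l,
\]
and $U$ is independent of $(V,S_\cV,X_0,\dots,X_p)$. Let $s_n\uparrow\gamma$ with
$0<s_n<\gamma$. The numbers $z_n=\E e^{s_nU^*}$ are finite. They tend to infinity
because $U^*\ge\xi_k-|U-w_k\eps_k|$. For the test sequence
$\chi_n(x)=(e^{s_nx}-1)/z_n$, we obtain
\[
\E\chi_n(Y^*)\le\E e^{\gamma S_\cV}<\infty,\qquad
\E[\chi_n(Y^*);B_{M_0}]\ge\tfrac12e^{-\gamma K_0}-1/z_n .
\]
Again Lemma~\ref{l:test}(b) gives $\lG<1$.

(b) By (E) and $T_\cU=o(T_\cV)$, all $\E e^{\gamma\xi_k}$ are finite. So
Proposition~\ref{p:weights} applies with any $\eta\in(0,1]$. By \eqref{e:compare},
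$m_{n,l}\to0$ for each invisible leader. By (i), $\sum_{k\in\cU}m_{n,k}\to0$. If
$\uG<1$, then Lemma~\ref{l:test}(a), (iii) and (v) give
$c_0c_1\eta/R\le H\eta^2$. The constants do not depend on $\eta$, so this is false
for small $\eta$.

(c) If $\gamma=\infty$, take any visible $k$. Otherwise take a visible $k$ with
$\E e^{\gamma\xi_k}=\infty$. In both cases $\gamma>0$. Let $s_n\uparrow\gamma$ with
$0<s_n<\gamma$. Put $z_n=\E e^{s_nY_0}$, and let $\pr_n$ have density
$e^{s_nY_0}/z_n$ with respect to $\pr$.

Under $\pr_n$ the shocks are independent, and the law of $\eps_l$ is tilted by the
non-decreasing function $e^{s_nw_lx}$. So every shock is stochastically at least as
large as under $\pr$. Moreover, $e^{s_nw_kx}/\E e^{s_nw_k\eps_k}\to0$ for every
$x$. This follows from monotone convergence if $\gamma<\infty$, and from the
unboundedness of $\eps_k$ if $\gamma=\infty$. Hence $\pr_n(\eps_k\le x)\to0$ for
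every $x$. Some $v_{h,k}$ is positive and all $v_{h,l}$ are non-negative, so
$\pr_n(B_M)\to0$ for every $M$.

In the same way, $e^{s_nx}/z_n\to0$ for every $x$. Thus
$\chi_n(x)=(e^{s_nx}-1)/z_n$ is a test sequence. It satisfies
$\E\chi_n(Y^*)\ge1-1/z_n\to1$ and $\E[\chi_n(Y^*);B_M]\le\pr_n(B_M)\to0$.
Lemma~\ref{l:test}(a) gives $\uG=1$.

(d) Let $T=\max(T_\cU,T_\cV)$ and $\theta_k=\sqrt{r_k}/\sum_l\sqrt{r_l}$. Then
$\{Y^*>u\}\subseteq\bigcup_k\{\xi_k>\theta_ku\}$. By \eqref{e:potter}, there is
$b>0$ such that, for large $u$ and all $k$,
\begin{equation}\label{e:dom}
\pr(\xi_k>\theta_ku)\le T(\theta_ku/r_k)\le Cr_k^{b/2}\,T(u).
\end{equation}
With \eqref{e:lower}, this shows that $\pr(Y^*>u)$ has the same order as $T(u)$.

If $T_\cV=O(T_\cU)$, then \eqref{e:lower} gives $\pr(B_{M_0},Y^*>u)\ge cT(u)$ for
large $u$. Hence $\uG<1$.

If $T_\cU=o(T_\cV)$, then $\pr(B_M,\xi_k>\theta_ku)=o(T(u))$ for each $k$. For
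$k\in\cU$ this follows from the assumption. For $k\in\cV$ it follows from
$\pr(B_M\mid\xi_k>x)\to0$ as $x\to\infty$. Summing over $k$, with the domination
\eqref{e:dom}, gives $\Gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:common}]
For type (T1), fix $k\in\cU$. Every $\xi_l$ has the law of a multiple of $\xi_k$.
So Lemma~\ref{l:moment}, with $\xi_k$ in the role of $\zeta$, gives $u_n\to\infty$
such that
\[
\pr(Y^*>u_n)\le\pr(K_0+S>u_n+K_0)\le C\pr(\xi_k>u_n+K_0).
\]
By \eqref{e:lower} and \eqref{e:obs}, $\lG<1$.

For the other types, $\gamma=\gamma_0/\max_k|w_k|$. If the condition in the table
holds, then $T_\cV\le T_\cU$, and $\E e^{\gamma\xi_k}\le\E e^{\gamma_0G\zeta}<\infty$
for $k\in\cV$. So Theorem~\ref{t:unequal}(a) applies. For type (T4), and for type
(T3) with $G\ge1$, condition (E) fails and Theorem~\ref{t:unequal}(c) applies.

It remains to treat type (T2) with $G>1$. Here Proposition~\ref{p:weights} applies
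with any $a\ge1$ and $\eta\in(0,1]$, and $R$, $H$, $c_1$ do not depend on $a$ or
$\eta$. Let $l$ be a visible shock with the largest $|w_l|$. For every invisible
leader $k$, the variable $\xi_k$ is stochastically at most $\xi_l/G$. By (ii) and
(i),
\[
\sum_{k\in\cU}m_{n,k}\le RG^{-a}+o(1).
\]
If $\uG<1$, then Lemma~\ref{l:test}(a), (iii) and (v) give
$c_0c_1\eta/R\le H(RG^{-a}+\eta^2)$. Letting $a\to\infty$ and then taking $\eta$
small gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:absorb}]
(ii)$\Rightarrow$(i). Let $I$ consist of $\bX$ and its ancestors. Then $\bX$ is a
function of the noise of the coordinates in $I$. Let $U$ be the part of $Y_0$ that
comes from the other coordinates. It is the sum of $\eps^Y_0$ and an independent
variable, and it is independent of the noise in $I$. For some $C_0>0$ and
$\rho\in(0,1)$,
\begin{equation}\label{e:sandwich}
U-D'\le Y_0\le U+D,\qquad
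D=C_0\sum_{j\in I}\sum_{i\ge0}\rho^i(\eps^j_{-i})^+,\qquad
D'=C_0\sum_{j\in I}\sum_{i\ge0}\rho^i|\eps^j_{-i}| .
\end{equation}
Choose $K,M$ with $\pr(D'\le K,\,B_M)\ge\frac12$. The inequality in
Lemma~\ref{l:absorb} holds for all real $u$, so it is preserved when an independent
variable is added to $\zeta$. Applying it once for each $j\in I$ gives
\[
\pr(Y_0>u)\le\pr(U+D>u)\le C\pr(U>u+K)\le2C\,\pr(B_M,\,Y_0>u).
\]
By \eqref{e:obs}, $\uG<1$.

(i)$\Rightarrow$(ii). Fix a coordinate $j$ other than $\bY$, call it $Z$, and fix
$\delta>0$. Consider the stable model
\[
Z_t=\tfrac12Z_{t-1}+\eps^j_t,\qquad X_t=\tfrac12Z_{t-1}+\eps^X_t,\qquad
Y_t=\delta Z_{t-1}+\eps^Y_t .
\]
The first two equations coincide if $j$ is $\bX$, and all other coordinates are
pure noise. Take $p=0$ and write $T(u)=\pr(\eps^Y>u)$. Splitting according to
whether $Z_{-1}>K$ gives
\begin{equation}\label{e:split}
\pr(X_0\le M,\,Y_0>u)\le\pr(\eps^X\le M-K/2)\,\pr(Y_0>u)+T(u-\delta K).
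\end{equation}
By (i) and \eqref{e:obs}, for some $M$ the left side is at least $c\,\pr(Y_0>u)$
for large $u$. Taking $K$ large gives $\pr(Y_0>u)\le CT(u-\delta K)$ for large $u$,
and hence for all $u$.

Also $\pr(Y_0>u)\ge\pr(\delta Z_{-1}>\delta K+1)\,T(u-\delta K-1)$. It follows that
$T(u-y)\le C_yT(u)$ for all $u$ and $y$. Consequently $\pr(Y_0>u)\le CT(u)$ for all
$u$.

Write $Z_{-1}=\sum_{i\ge0}2^{-i}e_i$, where the $e_i$ are iid copies of $\eps^j$.
Choose $L\ge1$ with $\pr(\sum_i2^{-i}|e_i|\le L)\ge\frac12$. The events
$\{2^{-i}e_i>L,\ \sum_{l\ne i}2^{-l}|e_l|\le L\}$ are disjoint. For $n\ge0$ we have
$\sum_i\pr(L2^n<2^{-i}e_i\le L2^{n+1})=\pr(\eps^j>L2^n)$. Therefore
\begin{equation}\label{e:series}
\begin{aligned}
\pr(Y_0>u-\delta L)&\ge\frac12\sum_{n\ge0}T(u-\delta L2^n)\,\pr(\eps^j>L2^n)\\
&\ge\frac1{2\log2}\int_L^\infty T(u-\delta x/2)\,\pr(\eps^j>x)\frac{\mathrm dx}x .
\end{aligned}
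\end{equation}
The left side is at most $CT(u)$. So is the integral over $[1,L]$, because
$T(u-y)\le C_yT(u)$. This is the absorption bound for $\lambda=\delta/2$, and
$\delta$ was arbitrary.
\end{proof}

\begin{remark}
The assumption of a finite positive moment cannot be dropped from
Theorem~\ref{t:common}. Let the common noise law in the last model have a slowly
varying tail $T$. The first line of \eqref{e:series} gives
$\pr(Y_0>u)/T(u)\to\infty$. Then \eqref{e:split} gives $\Gamma=1$ for $p=0$,
although $\bY$ does not cause $\bX$.
\end{remark}

\begin{proof}[Proof of Consequence~\ref{c:power}]
Let $\zeta$ have tail $T$ and absorb $\omega$. Restricting the integral to
$x\ge u/\lambda$ gives
\begin{equation}\label{e:inttail}
\int_{u/\lambda}^\infty\pr(\omega>x)\frac{\mathrm dx}x\le C_\lambda T(u)
\qquad(u\ge\lambda).
\end{equation}
The integral is at least $\pr(\omega>2u/\lambda)\log2$. So
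$\pr(\omega>cu)=O(T(u))$ for every $c>0$.

Conversely, let $T$ be power-like and $\pr(\omega>u)=O(T(u))$. Split the absorption
integral at $u/(2\lambda)$. The first part is at most $T(u/2)\,\E\log^+\omega$.
The second is at most $C\int_{u/(2\lambda)}^\infty T(x)\dd x/x$. Both are $O(T(u))$
by \eqref{e:potter}. For $u$ bounded above, the ratio in the definition is bounded
because $\E\log^+\omega<\infty$. This proves the first assertion. With
Theorem~\ref{t:absorb}, it also proves sufficiency in the second.

For necessity, Theorem~\ref{t:absorb} shows that each noise variable absorbs the
positive part of the other. By the first paragraph, their tails have the same
order, and each tail $T$ satisfies $T(u/2)=O(T(u))$. Then \eqref{e:inttail} with
$\lambda=1$ gives $T(su)\log s\le CT(u)$ for all $s>1$ and large $u$, with $C$
independent of $s$. Taking $\log s>C$ shows that $T$ is power-like.
\end{proof}

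\begin{proof}[Proof of Theorem~\ref{t:nonlinear}]
(a) Iterate $|W_t|\le K+\sum_iC_i|W_{t-i}|+|\eps_t|$. By stability and
stationarity, the remainder tends to zero in probability. So almost surely
\[
|Y_0|\le K'+C_0\sum_j\sum_{i\ge0}\rho^i|\eps^j_{-i}|
\]
for some constants $K'$, $C_0$ and $\rho<1$.

The variables $Y_0-\eps_0^Y,X_0,\dots,X_p$ are functions of $(W_s)_{s<0}$ and of
the $\eps^j_t$ with $j\in I$ and $t\ge0$. They are therefore jointly independent of
$\eps^Y_0$. Hence, for some $K''\ge0$ and $M$,
\[
\pr(B_M,\,Y_0>u)\ge\tfrac12\pr(\eps^Y>u+K'').
\]
Both claims now follow from \eqref{e:obs} and Lemma~\ref{l:moment}, applied with
$\zeta=(\eps^Y)^+$ and $K=K'+K''$.

(b) Iterating (L) shows that the recursion started from zero at time $-n$
converges almost surely as $n\to\infty$, and that the limit is the stationary
solution. It also shows that $W_0=\Phi(\eps_0,\eps_{-1},\dots)$ with
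$\|\Phi(e)-\Phi(e')\|_1\le C_0\sum_i\rho^i\|e_i-e_i'\|_1$ for some $\rho<1$. The
coordinates in $I$ depend only on the noise in $I$.

Let $U$ be the value of $Y_0$ when the noise in $I$ is set to zero. Then $U$ is the
sum of $\eps_0^Y$ and an independent variable, it is independent of the noise in
$I$, and \eqref{e:sandwich} holds with $D=D'$. The argument after
\eqref{e:sandwich} applies, with $|\eps^j|$ in place of $(\eps^j)^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:signed}]
Define sequences $x$ and $y$ by $\sum_{i\ge0}x_iz^i=1/\alpha(z)$ and
$\sum_{i\ge0}y_iz^i=\delta(z)/(\alpha(z)\beta(z))$. For $h\ge0$,
\[
X_0=\sum_{i\ge0}x_i\eps^X_{-i},\qquad Y_h=\sum_{i\ge0}y_{i+h}\eps^X_{-i}+N_h,
\]
where $(N_0,\dots,N_p)$ is independent of $X_0$.

Let $\Lambda$ be the left shift on sequences. For a monic polynomial $P$ of degree
$n$, put $P^*(z)=z^nP(1/z)$. Then $P(\Lambda)$ annihilates a sequence if and only
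if $P^*$ times its generating function is a polynomial of degree below $n$. Since
$\deg\delta\le q<2q$, the monic polynomial of degree $2q$ with $P^*=\alpha\beta$
annihilates $y$.

(a) If $\alpha$ is constant, then $X_0=\eps_0^X$. Let $s\le q$ be minimal with
$\delta_s\ne0$. Then $Y_s-\delta_sX_0$ is independent of $X_0$, and the claim
follows from \eqref{e:obs}.

Otherwise we use the observability argument of linear systems theory. Let $P$ be
the monic annihilator of $y$ of least degree $n\le2q$. The sequences
$y,\Lambda y,\dots,\Lambda^{n-1}y$ are linearly independent, so they span the
$n$-dimensional kernel of $P(\Lambda)$. Now $P^*\delta/(\alpha\beta)$ is a
polynomial, and $\alpha$ is coprime to $\delta$. Hence $\alpha$ divides $P^*$, and
the quotient has degree below $n$. Thus $P(\Lambda)x=0$.

It follows that $x=\sum_{h<n}c_h\Lambda^hy$ for some constants $c_h$, that is,
$X_0=\sum_{h<n}c_h(Y_h-N_h)$. Since $n-1\le p$,
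\[
\pr\Big(\max_{h\le p}|Y_h|\le M\ \Big|\ |X_0|>u\Big)
\le\pr\Big(\max_{h\le p}|N_h|>u/C-M\Big)\to0 .
\]
By \eqref{e:obs}, the coefficient equals one.

(b) Apply Theorem~\ref{t:unequal}(d) in setting (R), with the roles of $\bX$ and
$\bY$ exchanged. Only shocks of $\eps^X$ enter $X_0$. By \eqref{e:potter}, we get
$\Gamma=1$ if $\cU=\emptyset$, and $\uG<1$ otherwise. The shock $\eps^X_{-i}$ is
invisible exactly when $x_i\ne0$ and $y_i=\dots=y_{i+p}=0$.

If $\alpha$ is constant, only $i=0$ matters, and $y_s=\delta_s\ne0$. So
$\cU=\emptyset$. Now let $\alpha$ be non-constant, so that $x$ has infinitely many
non-zero terms. If $\alpha\beta$ divides $\delta$, then $y$ is eventually zero, and
$\cU\ne\emptyset$. If not, then $y$ is not eventually zero. Since $y$ satisfies a
recurrence of order $2q$, no $2q$ consecutive terms of $y$ vanish. Hence
$\cU=\emptyset$.

(c) Take power-like noise. For $q=1$ and $p=0$, the shock $\eps^X_0$ is invisible
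in every model. For $q\ge2$, take $\alpha=1-z^q/2$, $\beta=1+z^q/2$ and
$\delta=z^{q-1}$. Then $\alpha$ and $\delta$ are coprime, $x_q=1/2$, and $y_i\ne0$
only for $i=q-1,3q-1,5q-1,\dots$. So $\eps^X_{-q}$ is invisible for $p=2q-2$. In
both cases $\uG<1$, as in (b).
\end{proof}

\end{document}
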